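\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cost}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{{\rm in}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Weak solutions of the inertial Qian--Sheng model]{Global weak solutions and non-uniqueness\\ for the inertial Qian--Sheng model of liquid crystals}
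\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inertial Qian--Sheng model of nematic liquid crystals on the two- and three-dimensional torus. We prove that every datum of finite energy generates global weak solutions in the energy class. They solve the equations without defect measures, and they obey the energy inequality apart from an arbitrarily small increase at the initial time. For a dense set of data we obtain infinitely many global weak solutions that obey the energy inequality exactly. The proof is a convex integration scheme in which the stress is supplied by orientation waves amplified in thin shear layers.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with the large-data Cauchy problem for the model of nematic liquid crystals due to Qian and Sheng \cite{QS}, with the rotational inertia of the molecules retained. Inertia makes the order tensor obey a damped wave equation along the flow. This removes the smoothing on which the theory of weak solutions for liquid crystal flows rests, and it has remained unknown whether general data of finite energy generate any global solution. We show that they do, in two and in three dimensions. We also show that solutions need not be unique even when they obey the energy inequality.

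We work on $\T^d=(\R/\mathbb Z)^d$ with $d=2$ or $d=3$. The unknowns are the velocity $v$, the pressure $p$ and the order tensor $Q$, which takes values in the space $S_0$ of symmetric traceless $d\times d$ matrices. With a dot for the material derivative $D_v=\partial_t+v\cdot\nabla$, the system is
\begin{gather}
\dot v+\nabla p=\nabla\cdot\big(\sigma'-L\,\nabla Q\odot\nabla Q\big),\qquad \nabla\cdot v=0,\label{eq:v}\\
J\ddot Q=L\Delta Q+f(Q)+\tfrac{\tilde\mu_2}{2}A-\mu_1\cN .\label{eq:Q}
\end{gather}
Here $A$ and $\Omega$ are the symmetric and skew parts of $\nabla v=(\partial_jv_i)$, $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$, and
\begin{gather*}
\cN=\dot Q-[\Omega,Q],\qquad f(Q)=-aQ+b\big(Q^2-\tfrac1d|Q|^2I\big)-c|Q|^2Q,\\
\sigma'=\beta_1(Q:A)Q+\beta_4A+\beta_5AQ+\beta_6QA+\tfrac{\mu_2}{2}\cN+\mu_1[Q,\cN].
\end{gather*}

\subsection{Physical aspects}
The constant $J$ is the inertial density, $L$ is the elastic constant and $\sigma'$ is the viscous stress. The term $-f$ is the gradient on $S_0$ of the bulk potential $\psi_B(Q)=\frac a2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4$. Throughout the paper we assume
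\begin{equation}\label{ass}
J,L,c,\mu_1>0,\quad \beta_1\ge0,\quad \beta_6-\beta_5=\mu_2,\quad\beta_5+\beta_6=0,\quad \tilde\mu_2=-\mu_2\neq0,\quad 4\mu_1\beta_4>\mu_2^2 .
\end{equation}
These are the relations under which De Anna and Zarnescu \cite{DZ} derive the energy law, with an explicit threshold for $\beta_4$. The one extra requirement is $\mu_2\ne0$. It says that strain tends to align the molecules, as it does in common materials; for MBBA the value quoted in \cite{DZ} is $\mu_2/\mu_1\approx-1.92$. The coefficients $a$ and $b$ are arbitrary, so the deep nematic regime is included, and $J$ need not be small.

Writing $P=\dot Q$, the energy and the dissipation are
\begin{align*}
E&=\int_{\T^d}\tfrac12|v|^2+\tfrac J2|P|^2+\tfrac L2|\nabla Q|^2+\psi_B(Q),\\
\cD&=\int_{\T^d}\beta_4|A|^2+\beta_1(Q:A)^2+\mu_2A:\cN+\mu_1|\cN|^2 .
\end{align*}
Smooth solutions satisfy $\frac{d}{dt}E+\cD=0$. By \eqref{ass}, $\cD\ge\nu\|\nabla v\|_{L^2}^2$ for some $\nu>0$. The energy is bounded below and controls the norm of the state $U=(v,Q,P)$ in
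$$\cX=L^2_\sigma\times H^1\times L^2,$$
where $L^2_\sigma$ is the space of divergence-free fields in $L^2$.

\subsection{Main results}
The analysis of \eqref{eq:v}--\eqref{eq:Q} began in \cite{DZ}, with the energy law and global strong solutions for small data. It is observed there that the energy bounds do not allow a passage to the limit in $\nabla Q\odot\nabla Q$, so that weak solutions would call for a method other than the usual compactness argument. Later work has concerned smooth solutions: local and small-data well-posedness for a wider range of coefficients \cite{JLMT}, and the uniaxial limit \cite{LW,LWZ}. For large data, Feireisl, Rocca, Schimperna and Zarnescu \cite{FRSZ} constructed global dissipative solutions of the inviscid model; these satisfy the equations only up to defect measures. For the related inertial Ericksen--Leslie system see \cite{JL,HJLZ} for smooth solutions and \cite{CHL} for weak solutions in one space dimension.

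By a \emph{weak solution} we mean a weakly continuous curve $U=(v,Q,P)$ in $\cX$, with $\cD$ locally integrable in time, such that $\dot Q=P$, \eqref{eq:v} and \eqref{eq:Q} hold in the sense of distributions. Here $\dot g$ is read as $\partial_tg+\nabla\cdot(vg)$. All the products that occur are integrable functions. We write $E_\ini$ for the energy of the initial datum $U_\ini=(v_\ini,Q_\ini,P_\ini)$.

\begin{theorem}[Global weak solutions for arbitrary data]\label{thm1}
Let $d=2$ or $d=3$ and assume \eqref{ass}. For every $U_\ini\in\cX$ and every $\eta>0$ there are infinitely many weak solutions on $[0,\infty)$ with $U(0)=U_\ini$ that satisfy
\begin{align}
E(t)+\int_s^t\cD&\le E(s)&&\text{for almost every $s>0$ and all $t\ge s$},\label{en1}\\
E(t)+\int_0^t\cD&\le E_\ini+\eta&&\text{for all $t\ge0$}.\label{en2}
\end{align}
In particular $v,\dot Q\in L^\infty(\R_+;L^2)$, $Q\in L^\infty(\R_+;H^1)$ and $\nabla v\in L^2(\R_+;L^2)$.
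\end{theorem}

The only departure from the energy law is thus an initial increase of size at most $\eta$. We do not know how to remove it for all data. It can be postponed: if a classical solution exists on $[0,t_1]$, the theorem can be applied at time $t_1$. If $\eta$ is smaller than the energy dissipated before $t_1$, the resulting global solution has $E(t)\le E_\ini$ for all $t$.

We call a weak solution a \emph{Leray--Hopf solution} if it satisfies \eqref{en1}, and \eqref{en2} with $\eta=0$.

\begin{theorem}[Non-uniqueness of Leray--Hopf solutions]\label{thm2}
Let $d=2$ or $d=3$ and assume \eqref{ass}. The data that generate infinitely many global Leray--Hopf solutions are dense in $\cX$.
\end{theorem}

There is no external force in this statement. For the Navier--Stokes equations, non-uniqueness of Leray--Hopf solutions is a three-dimensional phenomenon, obtained from unstable self-similar flows \cite{ABC,HWY}. For the parabolic $Q$-tensor system of Beris--Edwards type, weak solutions exist globally \cite{PZ} and are unique in two dimensions \cite{DZu}. Theorem~\ref{thm2} shows that the inertial model behaves differently already in the plane.

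Our third result shows that the lack of compactness noted in \cite{DZ} is real.

\begin{theorem}[Flexibility]\label{thm3}
Assume \eqref{ass}. Let $u$ be a smooth divergence-free field on $[0,T]\times\T^d$ whose spatial mean is constant in time, and let $(Q_\ini,P_\ini)\in H^1\times L^2$. There is a constant $C$ such that, for every $\delta>0$, some weak solution on $[0,T]$ with datum $(u(0),Q_\ini,P_\ini)$ satisfies
$$\sup_{t}\|v(t)-u(t)\|_{H^1}\le\delta,\qquad \sup_tE(t)+\int_0^T\cD\le C .$$
\end{theorem}

Let us describe the proofs. Our approximate solutions always satisfy \eqref{eq:Q} exactly. The error in \eqref{eq:v} is written as the divergence of a nonnegative stress, and this stress is gradually replaced by the elastic stress of high-frequency waves in $Q$. The difficulty is that such waves cannot be added by hand. Indeed, $Q$ is determined by the flow and the datum, and the flow may be changed only slightly in $H^1$.

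We produce the waves in two stages. A weak resonant oscillation of the velocity first creates a wave of energy $\Lambda^{-1}$, through the term $\tilde\mu_2A$. The wave lives on thin moving layers that fill a fraction $h$ of the volume. A shear flow inside the layers then multiplies its frequency, and hence its energy, by $\Lambda$, and later reverses this. The squared $H^1$ norm of the whole perturbation is of order $\Lambda^{-1}+\Lambda^2h$, which can be made arbitrarily small.

A second difficulty is to find approximate solutions with a small error to which this applies. The viscosity depends on $Q$, which is unbounded, and we have no way of keeping the flow regular for all times. We use an artificial stress of small total mass, which gives a bound on $\int\|A\|_{L^\infty}dt$. We then work on short time intervals whose lengths adapt to the flow, and choose the waves so that the resulting family is strongly compact.

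The framework of subsolutions, and the derivation of Theorem~\ref{thm2} by restarting at a later time, come from the work of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} and of Sz\'ekelyhidi and Wiedemann \cite{SW} on the Euler equations. For those equations, existence for all $L^2$ data is due to Wiedemann \cite{W}, and existence without an initial jump to Demmel and Wiedemann \cite{DW}. Like \cite{DW}, we remove the top eigenmode of the stress and use a time-dependent mollifier. Their treatment of the jump relies on convexity of the set of subsolutions, which fails here. Concentration as a means of overcoming viscosity goes back to Buckmaster and Vicol \cite{BV}, and the stress of a second field is used in a convex integration scheme in \cite{LQZZ}. The evolution of plane waves in affine flows is classical \cite{CC}, as is the growth of waves under non-Lipschitz coefficients \cite{CDS}.

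\medskip\noindent{\bf Organization of the paper.}
Section~\ref{sec2} contains the energy law and the estimates for the order tensor in a given flow. Section~\ref{sec3} constructs the waves, and Section~\ref{sec4} proves the three theorems. Section~\ref{sec5} lists some open problems. A commutator estimate is proved in the Appendix.

\medskip\noindent{\bf Notations and conventions.}
The colon is the Frobenius product, $[\cdot,\cdot]$ is the commutator, and $(\nabla\cdot S)_i=\partial_jS_{ij}$. We write $\|\cdot\|_p$ for the norm of $L^p(\T^d)$, $\bQ=(Q,P)$, and $\cH=H^1\times L^2$ with its Hilbert norm. The operator $\cJ_\eps$ is convolution with a nonnegative radial mollifier supported in the ball of radius $\eps$. For a divergence-free field $v$ we set
$$\ell(v)=\|A\|_\infty .$$
Korn's inequality gives $\|\nabla v\|_p\le C_p\ell(v)$ for $p<\infty$, and hence $\|v\|_\infty\le C(\|v\|_2+\ell(v))$.

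\section{Energy law and a priori bounds}\label{sec2}

The change of variables $t=\sqrt{J/L}\,t'$, $v=\sqrt{L/J}\,v'$, $Q=Q'/\sqrt J$ preserves the form of the system and the assumptions \eqref{ass}. We therefore take $J=L=1$.

If $\varphi$ is a vector field with strain $A_\varphi$ and vorticity tensor $\Omega_\varphi$, then \eqref{ass} gives
\begin{equation}\label{power}
\sigma':\nabla\varphi=\beta_4A:A_\varphi+\beta_1(Q:A)(Q:A_\varphi)+\tfrac{\mu_2}2\cN:A_\varphi-\big(\tfrac{\mu_2}2A+\mu_1\cN\big):[\Omega_\varphi,Q].
\end{equation}
Let $\cV_Q\nabla v$ be the value of $\sigma'$ when $P=0$. By \eqref{power} the linear map $\cV_Q$ is symmetric, its coefficients are polynomials of degree two in $Q$, and $\int\cV_Q\nabla v:\nabla v\ge\nu\|\nabla v\|_2^2$. The momentum equation becomes $\partial_tv+\nabla p=\nabla\cdot\Sigma$, where
$$\Sigma=\cV_Q\nabla v+\Sigma_0(U),\qquad \Sigma_0(U)=\tfrac{\mu_2}2P+\mu_1[Q,P]-\nabla Q\odot\nabla Q-v\otimes v .$$
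The order tensor equation becomes
\begin{equation}\label{sys}
D_vQ=P,\qquad D_vP=\Delta Q+f(Q)-\mu_1P+\cB_Q\nabla v,\qquad \cB_Q\nabla v:=-\tfrac{\mu_2}2A+\mu_1[\Omega,Q].
\end{equation}

\subsection{The order tensor in a given flow}
A \emph{regular flow} on $[0,T]$ is a divergence-free field $v$, with $\|v\|_2+\ell(v)$ bounded in time, that is smooth on $(t_i,t_{i+1}]\times\T^d$ for each interval of some finite partition of $[0,T]$.

\begin{lemma}\label{lem:energy}
Let $v$ be a regular flow and let $\bQ\in C([0,T];\cH)$ solve \eqref{sys}. Then
\begin{equation}\label{law}
E(t)-E(s)+\int_s^t\cD=\tfrac12\|v(t)\|_2^2-\tfrac12\|v(s)\|_2^2+\int_s^t\!\!\int\Sigma:\nabla v,
\end{equation}
and $\bQ$ is bounded in $\cH$ in terms of $\|\bQ(0)\|_\cH$, $T$ and $\int_0^T\ell(v)$. If $\tilde\bQ\in C([0,T];\cH)$ solves \eqref{sys} up to a remainder $\mathbf r\in L^1(0,T;\cH)$, and both $\bQ$ and $\tilde\bQ$ are bounded by $K$ in $\cH$, then
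\begin{equation}\label{gron}
\|\bQ(t)-\tilde\bQ(t)\|_\cH\le\exp\Big(C_K\int_0^t(1+\ell(v))\Big)\Big(\|\bQ(0)-\tilde\bQ(0)\|_\cH+\int_0^t\|\mathbf r\|_\cH\Big).
\end{equation}
\end{lemma}

\begin{proof}
Where $v$ is smooth, the linear part of \eqref{sys} is a wave equation with smooth coefficients, so the usual energy identities hold for solutions in $C(\cH)$. They extend across the partition points by continuity. Testing with $P$ gives
$$\frac d{dt}\int\tfrac12|P|^2+\tfrac12|\nabla Q|^2+\psi_B(Q)=-\int A:(\nabla Q\odot\nabla Q)-\int P:\big(\tfrac{\mu_2}2A+\mu_1\cN\big).$$
Together with \eqref{power} for $\varphi=v$, this is \eqref{law}. Since $\|[\Omega,Q]\|_2\le C\|\Omega\|_3\|Q\|_6\le C\ell(v)\|Q\|_{H^1}$, Gronwall's lemma gives the bound on $\bQ$. The same computation for $\bQ-\tilde\bQ$ gives \eqref{gron}, because $f$ is Lipschitz from bounded sets of $H^1$ to $L^2$.
\end{proof}

\begin{lemma}\label{lem:stab}
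Let $v_n$ be regular flows that converge in $L^1(0,T;H^1)$, with $\sup_t\|v_n\|_2+\int_0^T\ell(v_n)$ bounded. Let $\bQ_n$ solve \eqref{sys} with the flow $v_n$, apart from finitely many jumps in time, the sum of whose norms tends to zero. If $\bQ_n(0)$ converges in $\cH$, then $\bQ_n$ converges uniformly in $\cH$ to a continuous solution of \eqref{sys} with the limit flow.
\end{lemma}

\begin{proof}
The limit flow $v$ has $\int_0^T\ell(v)<\infty$ by Fatou's lemma. The $\bQ_n$ are uniformly bounded, as in Lemma~\ref{lem:energy}. Along a subsequence they converge weakly, with $Q_n$ converging uniformly in $L^4$, to a solution $\bQ\in L^\infty(\cH)$ of \eqref{sys} with the flow $v$ and the limit datum.

The mollification $\cJ_\eps\bQ$ solves the same system up to a remainder $\mathbf r_\eps$. In $\mathbf r_\eps$, and in the gradient of its first component, the terms of top order are the commutators of Lemma~\ref{lem:comm} applied to $Q$, $\nabla Q$ and $P$. The other terms are $\cJ_\eps f(Q)-f(\cJ_\eps Q)$ and $\cJ_\eps(\cB_Q\nabla v)-\cB_{\cJ_\eps Q}\nabla v$. All of them are bounded in $L^2$ by $C(1+\ell(v))$ and tend to zero for almost every $t$. Hence $\mathbf r_\eps\to0$ in $L^1(\cH)$.

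Replacing $v$ by $v_n$ changes the remainder by at most $C_\eps\|v_n-v\|_{H^1}$. Now \eqref{gron}, with the jumps added on the right, shows for the whole sequence that $\limsup_n\sup_t\|\bQ_n-\cJ_\eps\bQ\|_\cH\to0$ as $\eps\to0$. Since $\cJ_\eps\bQ$ is continuous in time, the lemma follows.
\end{proof}

For a flow that is smooth on a closed time interval, \eqref{sys} is an energy-subcritical semilinear wave equation. The standard contraction argument and Lemma~\ref{lem:energy} give a solution on the whole interval, which is smooth if the datum is. For a regular flow we set $v=0$ on the intervals $(t_i,t_i+1/n]$ and apply Lemma~\ref{lem:stab}. Thus every regular flow and every datum in $\cH$ determine a unique solution $\bQ\in C([0,T];\cH)$.

\subsection{The cost of a force}
For a vector-valued distribution $F$ on $\T^d$ we set
\begin{align*}
\|F\|_*&=\sup\{\langle F,\varphi\rangle:\ \varphi\text{ smooth},\ \nabla\cdot\varphi=0,\ \ell(\varphi)\le1\},\\
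\cost(F)&=\inf\Big\{\int\tr R:\ R\ge0\text{ a symmetric matrix measure},\ F+\nabla\cdot R\text{ is a gradient}\Big\}.
\end{align*}
Both are subadditive and ignore gradients. By the Hahn--Banach theorem, $F$ agrees on divergence-free fields with $-\nabla\cdot R$ for a symmetric measure $R$ of mass $\|F\|_*$. Adding $|R|I$ makes it nonnegative, so
\begin{equation}\label{equiv}
\|F\|_*\le\cost(F)\le C_*\|F\|_*,\qquad C_*=d+\sqrt d .
\end{equation}
We have $\|\nabla\cdot S\|_*\le\|S\|_1$ for symmetric $S$. By Korn's inequality, $\|F\|_*\le C_p\|F\|_{W^{-1,p}}$ if $p>1$ and $F$ has mean zero. Consequently, for states in a bounded subset of $\cX$,
\begin{equation}\label{cont}
\begin{gathered}
\|\nabla\cdot(\Sigma_0(U)-\Sigma_0(U'))\|_*\le C\|U-U'\|_\cX,\qquad \|\nabla\cdot(\cV_Q\nabla v)\|_*\le C\|\nabla v\|_2,\\
\|\nabla\cdot((\cV_Q-\cV_{Q'})\nabla v)\|_*\le C\|Q-Q'\|_4\,\ell(v).
\end{gathered}
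\end{equation}

\section{Oscillatory perturbations}\label{sec3}

\subsection{Subsolutions}
In this section a \emph{flow} is a regular flow $v\in C([0,\tau];L^2_\sigma)$ that is smooth on $(0,\tau]\times\T^d$. Fix $\bQ^0\in\cH$ and $\Gamma^0>0$. To each flow we attach the solution $\bQ$ of \eqref{sys} with $\bQ(0)=\bQ^0$, the corresponding $E$ and $\cD$, the \emph{residual}
$$F=\partial_tv-\nabla\cdot\Sigma,$$
and the \emph{gap} $\Gamma$, which is the continuous solution of
\begin{equation}\label{gap}
E(t)+\Gamma(t)+\int_0^t(\cD+\mu_1\Gamma)=E(0)+\Gamma^0 .
\end{equation}
We call $v$ a \emph{subsolution} with data $(v(0),\bQ^0,\Gamma^0)$ if
$$\cost(F(t))<\Gamma(t)\qquad\text{for }0<t\le\tau .$$
The gap is the energy reserved for waves that have not yet been added, and $\mu_1\Gamma$ is the rate at which they will dissipate. With $H=E+\int_0^t\cD$, the solution of \eqref{gap} is
\begin{equation}\label{gap2}
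\Gamma(t)=e^{-\mu_1t}\big(\Gamma^0-H(t)+H(0)\big)-\mu_1\int_0^te^{-\mu_1(t-s)}\big(H(t)-H(s)\big)\,ds .
\end{equation}
When the flow is changed to $v+w$, with $\bQ^0$ and $\Gamma^0$ kept fixed, we mark the new objects with a prime.

\begin{remark}\label{rem}
Suppose that a sequence of data $(\bQ^0,\Gamma^0)$ converges, and that the flows converge in $C([0,\tau];L^2)$ and locally in $C^1((0,\tau]\times\T^d)$, with $\ell$ uniformly bounded. By Lemma~\ref{lem:stab} and \eqref{cont}, $\bQ$, $E$ and $\Gamma$ then converge uniformly on $[0,\tau]$. Moreover $\cD$, and $F$ in the seminorm $\|\cdot\|_*$, converge locally uniformly on $(0,\tau]$.
\end{remark}

\subsection{An amplified wave}
Suppose that $v$ is affine in $x$ near a point $(t_0,x_0)$ with $0<t_0<\tau$. Near this point its trajectories are $x=X(t)+M(t)y$, with $X(t_0)=x_0$, $M(t_0)=I$ and $\det M=1$. For small $r$ we consider the cylinder
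$$\cC_r=\{(t,X(t)+M(t)y):\ |t-t_0|\le r,\ |y|\le5r\}.$$

\begin{lemma}\label{lem:wave}
Let $m$ be a unit vector, $\rho_0>0$, $0<\eps<1$ and $\mathsf q_*\in S_0\times S_0^d$. There is $r_0>0$ with the following property. Suppose that $r<r_0$ and
\begin{equation}\label{leb}
\frac1{|\cC_r|}\iint_{\cC_r}|(Q,\nabla Q)-\mathsf q_*|^2<r_0 .
\end{equation}
Then for every $\delta>0$ there are a smooth divergence-free field $w$ and a smooth function $0\le\rho\le\rho_0$, both supported in $\cC_r$, such that $\iint\rho=c_d\rho_0|\cC_r|$ and, for $0<t\le\tau$:
\begin{enumerate}
\item[(a)] $\|w\|_{H^1}\le\delta$;
\item[(b)] $\|F'-F-\nabla\cdot(\rho\,m\otimes m)\|_*+\big|E'-E-\int\rho\big|+\big|\cD'-\cD-\mu_1\int\rho\big|\le\eps\rho_0r^d\,1_{\{|t-t_0|\le r\}}+\delta$;
\item[(c)] $\|(Q',\nabla Q',P')-(Q,\nabla Q,P)-\mathbf q\|_2\le\delta$, where $\mathbf q$ is supported in $\cC_r$ and $\|\mathbf q\|_2^2\le C_d\rho_0r^d$.
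\end{enumerate}
The positive constants $c_d$, $C_d$ depend only on $d$. The same $r_0$ works if $v$ is changed outside $\cC_r$, as long as \eqref{leb} holds.
\end{lemma}

\begin{proof}
We shift time so that $t_0=0$, and choose axes with $m=e_1$. In the variables $(t,y)$ we have $D_v=\partial_t$ and $M=I+O(r)$. The construction depends on a large $\Lambda$, a small $h$ and a large $N$, and we put $\lambda=N^3$. Constants written $C_\Lambda$ depend on $\Lambda$ but not on the later parameters. Bounds written $O(N^k)$ are pointwise, with constants that may depend on everything except $N$.

\step{Step 1: The perturbation of the flow.}
Fix $\chi\in C_c^\infty(0,1)$ and $\chi_0\in C_c^\infty(B_1)$ with values in $[0,1]$, such that $\int\chi=\frac12$ and $\chi_0=1$ on $B_{1/2}$. For two signs $\iota_1,\iota_2$ and $|t|\le r$ put
\begin{gather*}
g(t)=\iota_1\big(1+\Lambda\chi(t/r)\big),\qquad \zeta=ge_1+\iota_2e_2,\qquad \xi=M^{-T}\zeta,\qquad\omega=|\xi|,\qquad n=\xi/\omega,\\
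e_\perp=M(-\iota_2e_1+ge_2),\qquad Y=y-\int_0^tM^{-1}n\,dt' .
\end{gather*}
Note that $e_\perp\cdot\xi=0$, that $|Y-y|\le2r$, and that nothing depends on $\Lambda$ for $t\le0$. Define
$$B=\omega\,e_\perp\cdot\nabla Q+\cB_Q(e_\perp\otimes\xi),$$
and let $B_*$ be its value at $t=0$ when $(Q,\nabla Q)$ is replaced by $\mathsf q_*$. At $t=0$ the symmetric part of $e_\perp\otimes\xi$ is $\iota_1\iota_2(e_2\otimes e_2-e_1\otimes e_1)$, and its skew part does not depend on the signs. Summing over the four choices of signs,
$$\sum\iota_1\iota_2B_*=2\mu_2(e_1\otimes e_1-e_2\otimes e_2)\ne0 .$$
We fix signs for which $B_*\ne0$, and set
$$\theta=\Theta\,r^{-1}\chi(-t/r)\chi_0(Y/r),\qquad \Theta^2=\frac{32\sqrt2\,\rho_0}{\Lambda|B_*|^2},\qquad \rho=\rho_0\chi(t/r)\chi_0(Y/r)^2 .$$

Let $\Psi$ be smooth, odd and $1$-periodic, with $\Psi(s)=s$ for $|s|\le h$, $\Psi(s)=0$ for $2h\le|s|\le\frac12$, and $|\Psi'|\le C$. Let $\Psi_1$ be its primitive vanishing at $\frac12$. Let $\phi_0$ be smooth and $1$-periodic, with $\phi_0(s)=0$ for $h\le|s|\le\frac12$ and $\int_0^1\phi_0^2=1$. We define
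\begin{gather*}
\phi=\phi_0(NY_1),\qquad \Phi=gN^{-1}\Psi(NY_1)+\iota_2Y_2,\\
\psi=-\lambda^{-2}\theta\phi\cos\lambda\Phi-\iota_2\,\dot g\,N^{-2}\Psi_1(NY_1)\chi_0(Y/2r),\\
w=M(-\partial_{y_2}\psi\,e_1+\partial_{y_1}\psi\,e_2),\qquad u=v+w .
\end{gather*}
The field $w$ is divergence-free. It is supported in the part $\mathcal S$ of $\cC_r$ where $\operatorname{dist}(NY_1,\mathbb Z)\le2h$, whose time slices have measure at most $Ch$ for large $N$. On the support of $\phi$ we have
\begin{equation}\label{phase}
\nabla\Phi=\xi,\qquad D_v\Phi=-\omega+\dot gN^{-1}\Psi(NY_1).
\end{equation}
For $t\le0$ only the first term of $\psi$ is present, and
\begin{equation}\label{seed}
\begin{gathered}
w=\lambda^{-1}\theta\phi\,e_\perp\sin\lambda\Phi+O(N^{-5}),\\
\nabla w=\theta\phi\,e_\perp\otimes\xi\cos\lambda\Phi+O(N^{-2}),\qquad D_vw=-\omega\theta\phi\,e_\perp\cos\lambda\Phi+O(N^{-2}).
\end{gathered}
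\end{equation}
For $t\ge0$ only the second term is present, and
\begin{equation}\label{shear}
|w|\le C_\Lambda N^{-1},\qquad|\nabla w|+|D_vw|\le C_\Lambda1_{\mathcal S},\qquad w=-\iota_2\dot gN^{-1}\Psi(NY_1)Me_2\ \text{ where }|Y|\le r .
\end{equation}

\step{Step 2: The amplitude.}
Let $W(t,Y)\in S_0$ solve, at fixed $Y$,
\begin{equation}\label{transport}
2\partial_tW+\Big(\mu_1-\frac{\dot\omega}\omega\Big)W=-\theta B,\qquad W|_{t=-r}=0 .
\end{equation}
It is supported in $|Y|\le r$. Integrating over $[-r,0]$ and using \eqref{leb}, we find
$$\big\|W(0)+\tfrac14\Theta\chi_0(\cdot/r)B_*\big\|_2^2\le C\Theta^2r^d\,r_0,$$
with $C$ independent of $r$ and $\Lambda$. For $t\ge0$ we have
$$|W(t,Y)|^2=\frac{\omega(t)}{\sqrt2}e^{-\mu_1t}|W(0,Y)|^2,\qquad \big|\omega(t)-\Lambda\chi(t/r)\big|\le Cr\Lambda+C .$$
Given $\eps'>0$, the choice of $\Theta$ therefore yields, for $r_0$ small and $|t|\le r$,
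\begin{equation}\label{amp}
\big\|\tfrac12|W|^2-\rho\big\|_1\le\eps'\rho_0r^d+\frac C\Lambda,\qquad \frac{\|W\|_2^2}{\omega}\le\frac C\Lambda .
\end{equation}
Here and below $C$ may depend on $r$. We take for $\eps'$ a small multiple of $\eps$.

\step{Step 3: An approximate solution.}
Let $\bQ^\sharp$ be a smooth solution of \eqref{sys} with the flow $v$ that stays within $\alpha$ of $\bQ$ in $\cH$ on $[-r,r]$. It exists for each $\alpha>0$ by \eqref{gron}. Let $B^\sharp$ and $W^\sharp$ be defined from $Q^\sharp$, with the same $\theta$. Then $W^\sharp$ is smooth, it does not depend on $h$ or $N$, and $\|W^\sharp-W\|_2\le C_\Lambda\alpha$. Put
$$q=(\lambda\omega)^{-1}W^\sharp\phi\sin\lambda\Phi .$$

We compute on the support of $W^\sharp\phi$. For $t\ge0$, \eqref{phase} and \eqref{shear} give $D_u\Phi=-\omega$ exactly. For $t\le0$ we have $D_u\Phi=-\omega+w\cdot\xi$, where $w\cdot\xi=O(N^{-5})$ and $D_u(w\cdot\xi)=O(N^{-2})$. For $t\ge0$ the field $w$ is tangent to the layers. Hence in both cases
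$$D_u(W^\sharp\phi)=\phi\,\partial_tW^\sharp-n\cdot\nabla(W^\sharp\phi)+O(N^{-1}),$$
while $D_u^2(W^\sharp\phi)$ and $\Delta(W^\sharp\phi)$ are $O(N^2)$. In $D_u^2q-\Delta q$ the terms of order $\lambda$ cancel, and so do those containing $n\cdot\nabla(W^\sharp\phi)$. Using \eqref{transport} we are left with
\begin{equation}\label{wkb}
\begin{aligned}
D_u^2q-\Delta q+\mu_1D_uq&=-\Big(2\partial_tW^\sharp+\Big(\mu_1-\frac{\dot\omega}\omega\Big)W^\sharp\Big)\phi\cos\lambda\Phi+O(N^{-1})\\
&=\theta B^\sharp\phi\cos\lambda\Phi+O(N^{-1}).
\end{aligned}
\end{equation}

Next, $w=O(N^{-1})$ and $\nabla w=O(1)$. Replacing $v$ by $u$ in the equation for $Q^\sharp$ thus gives
\begin{equation}\label{back}
D_u^2Q^\sharp-\Delta Q^\sharp+\mu_1D_uQ^\sharp-f(Q^\sharp)-\cB_{Q^\sharp}\nabla u=(D_vw)\cdot\nabla Q^\sharp-\cB_{Q^\sharp}\nabla w+O(N^{-1}).
\end{equation}
For $t\le0$, by \eqref{seed}, the right side is $-\theta B^\sharp\phi\cos\lambda\Phi+O(N^{-1})$, which cancels \eqref{wkb}. The contributions of $q=O(N^{-3})$ to $f$ and $\cB$ are negligible. So
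$$\tilde\bQ=\big(Q^\sharp+q,\ D_u(Q^\sharp+q)\big)$$
solves \eqref{sys} with the flow $u$ up to a remainder $\mathbf r$ such that, by \eqref{shear},
\begin{equation}\label{remainder}
\|\mathbf r\|_\cH\le C_\Lambda1_{\{t\ge0\}}\big\|(1+|Q^\sharp|+|\nabla Q^\sharp|)1_{\mathcal S}\big\|_2+O(N^{-1}).
\end{equation}

\step{Step 4: Comparison with the exact solution.}
From now on $o(1)$ denotes a quantity that tends to zero, uniformly in $t$, when we take upper limits successively as
$$N\to\infty,\qquad\alpha\to0,\qquad h\to0,\qquad\Lambda\to\infty .$$
As $N\to\infty$ the functions $\phi^2$ and $\phi^2\cos2\lambda\Phi$ are bounded and tend weakly to $1$ and $0$, uniformly in $t$. In particular $\|W^\sharp\phi\|_2\to\|W^\sharp\|_2$. We apply \eqref{gron} on three intervals.

On $[-r,0]$, $\ell(u)$ is bounded independently of $N$ and $\alpha$. The initial difference between $\bQ'$ and $\tilde\bQ$ is at most $\alpha$, and $\mathbf r=O(N^{-1})$. So $\bQ'-\tilde\bQ\to0$ as $N\to\infty$ and $\alpha\to0$.

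On $[0,r]$, we have $\ell(u)\le C_\Lambda$, and $\bQ'$, $\tilde\bQ$ are bounded by $C_\Lambda$ in $\cH$. The constant in \eqref{gron} is therefore independent of $h$. Since $\bQ(t)$ ranges over a compact subset of $\cH$, the right side of \eqref{remainder} tends to zero as $N\to\infty$, $\alpha\to0$ and $h\to0$.

For $t\ge r$ the flows $u$ and $v$ coincide, and we compare $\bQ'$ with $\bQ$. Their difference at time $r$ is $o(1)$, because $\|W(r)\|_2^2\le C/\Lambda$ by \eqref{amp}. Here the constant in \eqref{gron} is independent of all the parameters.

Altogether
\begin{equation}\label{expansion}
(Q',\nabla Q',P')=(Q,\nabla Q,P)+\mathbf q+o(1)\ \text{ in }L^2,\qquad \mathbf q=1_{\{|t|\le r\}}\,(0,n,-1)\,W^\sharp\phi\cos\lambda\Phi .
\end{equation}
With \eqref{amp} this proves (c). By interpolation, $Q'-Q=o(1)$ in $L^4$. We also have
\begin{equation}\label{wsmall}
\|w\|_\infty+\|\partial_tw\|_2+\big\|(1+|Q'|)\nabla w\big\|_2=o(1).
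\end{equation}
For $t\ge0$ this holds because $\|\nabla w\|_3+\|D_vw\|_3\le C_\Lambda h^{1/3}$ and $Q'$ is bounded in $L^6$. For $t\le0$ we use \eqref{seed}, the limit $\int(1+|Q|^2)\theta^2\phi^2\to\int(1+|Q|^2)\theta^2\le C/\Lambda$, and the fact that $\|Q'-Q\|_2\|\nabla w\|_\infty\to0$ as $N\to\infty$ and $\alpha\to0$. This proves (a).

\step{Step 5: Energy, dissipation and stress.}
The field $\mathbf q$ is bounded in $L^2$ and supported in $\mathcal S$. Hence $\mathbf q=o(1)$ in $L^{3/2}$, and its product with functions from a compact subset of $L^2$ is $o(1)$ in $L^1$. For $|t|>r$, (b) follows from \eqref{expansion} and \eqref{cont}. For $|t|\le r$ put $\mathsf e=\frac12|W^\sharp|^2$. From \eqref{expansion} and \eqref{wsmall} we get $A'=A+o(1)$, $Q':A'=Q:A+o(1)$ and $\cN'=\cN-W^\sharp\phi\cos\lambda\Phi+o(1)$ in $L^2$. Therefore
$$E'=E+\int\mathsf e+o(1),\qquad\cD'=\cD+\mu_1\int\mathsf e+o(1).$$
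The change in every term of $\Sigma$ other than $\nabla Q\odot\nabla Q$ is $o(1)$ in $L^{6/5}$, and $\partial_tw$ has mean zero. Thus
$$F'-F=\nabla\cdot\big(\mathsf e\phi^2(1+\cos2\lambda\Phi)\,n\otimes n\big)+o(1)\qquad\text{in }\|\cdot\|_* .$$

We simplify the right side modulo gradients. First,
$$\nabla\cdot\big(\mathsf e\phi^2\cos2\lambda\Phi\,(n\otimes n-I)\big)=\cos2\lambda\Phi\,(n\otimes n-I)\nabla(\mathsf e\phi^2),$$
and one integration by parts shows that this is $O(N^2/\lambda)$ in $H^{-1}$. Second, let $\tilde m(t)$ be the unit vector along $M^{-T}e_1$, which is normal to the layers. Then $|n\otimes n-\tilde m\otimes\tilde m|\le C/\omega$, so by \eqref{amp} we may replace $n$ by $\tilde m$ in the remaining term. Third, $\nabla\phi$ is parallel to $\tilde m$, so that
$$\nabla\cdot\big(\mathsf e(\phi^2-1)(\tilde m\otimes\tilde m-I)\big)=(\phi^2-1)(\tilde m\otimes\tilde m-I)\nabla\mathsf e .$$
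This tends to zero weakly in $L^2$, hence strongly in $H^{-1}$, uniformly in $t$ as $N\to\infty$. We conclude that $F'-F=\nabla\cdot(\mathsf e\,\tilde m\otimes\tilde m)+o(1)$. Since $\tilde m=m+O(r)$, statement (b) follows from \eqref{amp}.
\end{proof}

\subsection{Reducing the gap}

\begin{proposition}\label{prop:step}
There are $\vartheta<1$ and $C$, depending only on $d$, with the following property. For every subsolution $v$ and every $\delta>0$ there is a smooth divergence-free field $w$, compactly supported in $(0,\tau)\times\T^d$, such that $v+w$ is a subsolution and
\begin{gather*}
\int_0^\tau\Gamma'<\vartheta\int_0^\tau\Gamma,\qquad\int_0^\tau\|\bQ'-\bQ\|_\cH^2<C\int_0^\tau\Gamma,\\
\sup_t\|w\|_{H^1}+\|\bQ'(\tau)-\bQ(\tau)\|_\cH+|\Gamma'(\tau)-\Gamma(\tau)|<\delta .
\end{gather*}
\end{proposition}

\begin{proof}
\step{Step 1: A smooth stress.}
Choose $I=[s_0,s_1]\subset(0,\tau)$ carrying half of $\int_0^\tau\Gamma$. The function $F$ is continuous on $[s_0,\tau]$ with respect to $\|\cdot\|_*$. So there is $\gamma_0>0$ such that $\Gamma>6\gamma_0$ and $\cost(F)<\Gamma-4\gamma_0$ on this interval.

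For each $s\in I$ take a nearly optimal measure in the definition of $\cost(F(s))$ and mollify it. The error is $F(s)-\cJ_\eps F(s)$. It tends to zero in $\|\cdot\|_*$, because $F(s)$ is the sum of an element of $W^{-1,6/5}$ with mean zero and the divergence of a symmetric $L^1$ field. We patch these fields together with a partition of unity in time and add a multiple of the identity. This gives a smooth positive definite $R$ on $I\times\T^d$ with
\begin{equation}\label{R}
\Gamma-3\gamma_0\le\int\tr R\le\Gamma-2\gamma_0,\qquad\cost(F+\nabla\cdot R)\le\gamma_0 .
\end{equation}

\step{Step 2: Making the flow locally affine.}
Divide $I\times\T^d$ into congruent boxes with sides comparable to a small $l$. In a box with spatial centre $x_*$, let $k(t,y)$, $y=x-x_*$, be the first-order spatial Taylor polynomial of $v$ at $x_*$ minus $v$. Then $k$ is divergence-free, and $k=\nabla\cdot\mathsf K$ with the skew matrix
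$$\mathsf K(t,y)=\int_0^1s^{d-2}\big(k(t,sy)\otimes y-y\otimes k(t,sy)\big)\,ds .$$
Multiply $\mathsf K$ by a cutoff equal to one on the concentric box of half the size, take the divergence, and sum over the boxes. We obtain a divergence-free field $w_0$ with $\|w_0\|_{C^1_{t,x}}\le Cl$, such that $v+w_0$ is affine in $x$ on each half-size box. For small $l$ the union $\mathcal O$ of these open boxes carries a fraction at least $2^{-d-2}$ of $\iint\tr R$. By Remark~\ref{rem}, the effect of $w_0$ on $\bQ,F,E,\cD$ is uniformly as small as we wish.

\step{Step 3: Adding the waves.}
Almost every point of $\mathcal O$ is a Lebesgue point, in the $L^2$ sense, of the pair $(Q,\nabla Q)$ attached to $v+w_0$. At such a point let $\mathsf q_*$ be the Lebesgue value, $2\rho_0$ the largest eigenvalue of $R$, and $m$ a corresponding unit eigenvector. Fix a small $\eps$. For all small $r$ the hypotheses of Lemma~\ref{lem:wave} hold, $\cC_r\subset\mathcal O$, and on $\cC_r$
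$$R\ge\rho_0\,m\otimes m,\qquad\rho_0\le\tr R\le4d\rho_0 .$$
The volume of $\cC_r$ is comparable to $(\operatorname{diam}\cC_r)^{d+1}$. By Vitali's covering theorem, finitely many disjoint such cylinders $\cC^k$ carry half of $\iint_{\mathcal O}\tr R$.

We apply Lemma~\ref{lem:wave} to these cylinders one after another, with very small values of $\delta$. Each application leaves the flow unchanged in the other cylinders, and by (c) it preserves \eqref{leb} there. Let $w$ be the sum of $w_0$ and the resulting perturbations, and put $R_1=\sum_k\rho^k\,m^k\otimes m^k$. Then $0\le R_1\le R$ and $\iint\tr R_1\ge c\int_0^\tau\Gamma$, with $c>0$ depending only on $d$.

Since the cylinders are disjoint, we have at every time
$$\sum_k\rho_0^k\,r_k^d\,1_{\{|t-t_k|\le r_k\}}\le C\Gamma(t).$$
Hence, up to errors that are uniformly as small as we wish,
$$F'=F+\nabla\cdot R_1,\qquad E'=E+\int\tr R_1,\qquad\cD'=\cD+\mu_1\int\tr R_1 .$$
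By \eqref{gap}, $\Gamma'=\Gamma-\int\tr R_1$ up to such an error. On $I$, by \eqref{R},
$$\cost(F+\nabla\cdot R_1)\le\gamma_0+\int\tr(R-R_1)\le\Gamma-\int\tr R_1-\gamma_0 .$$
On $[s_1,\tau]$ we have $R_1=0$ and the margin $4\gamma_0$, and before $s_0$ nothing has changed. So $v+w$ is a subsolution. The stated inequalities follow from the formula for $\Gamma'$ and from (a) and (c).
\end{proof}

\section{Global weak solutions}\label{sec4}

Fix $U_\ini\in\cX$ and $\eta>0$, and put $\eta(t)=\eta\,e^{-(\mu_1+1)t}$. We say that a weak solution on $[0,T]$ with datum $U_\ini$ \emph{has a reserve} if it satisfies \eqref{en1} and \eqref{en2} on $[0,T]$, and if for $t=T$ both remain true after adding $\eta(T)$ to their left sides. The main part of this section proves the following local statement.

\begin{proposition}\label{prop:local}
For some $T_*>0$ there is a weak solution on $[0,T_*]$ with datum $U_\ini$ that has a reserve and satisfies $E(T_*)+\eta(T_*)\ge E_\ini+\eta/2$.
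\end{proposition}

Put $\gamma=\eta/(16C_*)$ and $\bar\Gamma=E_\ini+\eta-\inf_\cX E$. By \eqref{cont} we can choose a mollification $G$ of $\Sigma_0(U_\ini)$ and $\kappa>0$ such that
\begin{equation}\label{kappa}
\|\nabla\cdot(\Sigma_0(U)-G)\|_*\le\gamma/4,\qquad E(U)\ge E_\ini-\eta/4\qquad\text{if }\|U-U_\ini\|_\cX\le6\kappa .
\end{equation}
For $j\ge1$ let $\cZ_j$ be the closed subset of $\cX\times\R$ formed by the data $z=(v^0,\bQ^0,\Gamma^0)$ with
$$\|(v^0,\bQ^0)-U_\ini\|_\cX\le\kappa,\qquad\ell(v^0)\le2^j,\qquad\eta/2\le\Gamma^0\le\bar\Gamma .$$

\subsection{Subsolutions on short intervals}

\begin{lemma}\label{lem:short}
There are $c_1,C_1>0$ with the following property. For each $j$ and each sufficiently small $\tau_j$, one can assign to every $z\in\cZ_j$ a subsolution $u_z$ on $[0,\tau_j]$ with data $z$, whose state stays within $6\kappa$ of $U_\ini$, so that:
\begin{enumerate}
\item[(a)] $\ell(u_z)$ is bounded uniformly in $z$, the map $z\mapsto u_z$ is continuous in the sense of Remark~\ref{rem}, and its range is precompact in $L^2(0,\tau_j;H^1)$;
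\item[(b)] $\Gamma(\tau_j)\ge e^{-\mu_1\tau_j}\Gamma^0-\eta\tau_j/8$;
\item[(c)] $\|u_z(\tau_j)\|_2^2+c_1\int_0^{\tau_j}\big(\|\nabla u_z\|_2^2+\ell(u_z)\big)+c_1\tau_j\,\ell(u_z(\tau_j))\le\|v^0\|_2^2+C_1\tau_j$;
\item[(d)] $|\langle u_z(\tau_j)-v^0,\varphi\rangle|\le C_1\|\varphi\|_{C^1}\int_0^{\tau_j}(1+\|\nabla u_z\|_2)$ for smooth divergence-free $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1: A gradient flow with frozen viscosity.}
Write $\cV=\cV_{Q^0}$. On $L^2_\sigma$ consider the convex lower semicontinuous functional
$$\mathcal I(v)=\frac12\int\cV\nabla v:\nabla v+\int G:\nabla v+\gamma\,\ell(v),$$
which is finite exactly when $\ell(v)<\infty$. We use the theory of gradient flows of such functionals \cite[Th\'eor\`eme 3.6]{Br}. Since $\mathcal I(v^0)<\infty$, there is a unique $v\in H^1(0,1;L^2_\sigma)$ with $v(0)=v^0$ and $-\partial_tv\in\partial\mathcal I(v)$ almost everywhere, and $\mathcal I(v(t))+\int_0^t\|\partial_tv\|_2^2=\mathcal I(v^0)$.

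Put $\mathcal G=\partial_tv-\nabla\cdot(\cV\nabla v+G)$. Comparing $\mathcal I(v)$ with $\mathcal I(v+s\varphi)$ and with $\mathcal I((1-s)v)$ for small $s>0$, we obtain
\begin{equation}\label{VI}
|\langle\mathcal G,\varphi\rangle|\le\gamma\,\ell(\varphi)\quad\text{whenever }\ell(\varphi)<\infty,\qquad\langle\mathcal G,v\rangle=-\gamma\,\ell(v).
\end{equation}
The second relation reads
\begin{equation}\label{kin}
\frac12\frac d{dt}\|v\|_2^2+\int(\cV\nabla v+G):\nabla v+\gamma\,\ell(v)=0 .
\end{equation}
Since $G$ is smooth, $\|v\|_2$ and $\int G:\nabla v$ are bounded independently of $j$. As $\mathcal I(v^0)\le C4^j$, we also have $\ell(v(t))\le C_j$ and $\|v(t)-v^0\|_2^2\le C_jt$.

For two solutions $v,\bar v$ with data $z,\bar z$, \eqref{VI} gives $\langle\mathcal G-\bar{\mathcal G},v-\bar v\rangle\le0$. Hence
$$\frac12\frac d{dt}\|v-\bar v\|_2^2+\nu\|\nabla(v-\bar v)\|_2^2\le C_j\|Q^0-\bar Q^0\|_4 .$$
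The pairs $(v^0,Q^0)$ range over a precompact subset of $L^2\times L^4$. So $v$ depends continuously on $z$, and ranges over a precompact set, in $C(L^2)\cap L^2(H^1)$.

\step{Step 2: Smoothing.}
Take $\varrho\in C_c^\infty(0,1)$ nonnegative with integral one. For $0<\eps\le\frac12$ let
$$u(t)=\int_0^1\varrho(s)\,\cJ_{\eps t}\,v\big((1-\eps s)t\big)\,ds .$$
This field is smooth for $t>0$, it starts from $v^0$, and it satisfies (a). As $\eps\to0$ we have, uniformly on $\cZ_j$,
\begin{equation}\label{conv}
u\to v\ \text{ in }C(L^2)\cap L^2(W^{1,3}),\qquad\int_s^t\ell(u)\le\int_s^t\ell(v)+C_j\eps ,
\end{equation}
by precompactness and the bound on $\ell(v)$. For small $\eps$ we also have
\begin{equation}\label{frozen}
\|\partial_tu-\nabla\cdot(\cV\nabla u+G)\|_*\le2\gamma\qquad\text{for all }t>0 .
\end{equation}
Indeed, the average of the terms $\cJ_{\eps t}\mathcal G$ contributes at most $\gamma$. Differentiating the scale of the mollifier, and the factor $1-\eps s$, contribute at most $C_j\eps$. The field $\cJ_{\eps t}G-G$ tends to zero. Finally, the commutator of $\cJ_{\eps t}$ with $\cV$, applied to $\nabla v$, is bounded in $L^{6/5}$ by $C_j\sup_{|y|\le\eps}\|\cV(\cdot+y)-\cV\|_2$. This tends to zero uniformly because $Q^0$ is bounded in $H^1$.

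\step{Step 3: Choice of $\tau_j$ and $\eps$.}
Let $\bQ$ solve \eqref{sys} with the flow $u$. Apply \eqref{gron} with a smooth, time-independent $\tilde\bQ$ within $\kappa/4$ of $\bQ_\ini$. It shows that the state stays within $6\kappa$ of $U_\ini$ on $[0,\tau_j]$ if $\tau_j$ is small. Also $\|Q(t)-Q^0\|_2\le C_jt$, so $\|Q(t)-Q^0\|_4\le C_jt^{1/4}$. By \eqref{cont} and \eqref{kappa}, for $\tau_j$ small independently of $\eps$,
\begin{equation}\label{freeze}
\|\nabla\cdot(\Sigma-\cV\nabla u-G)\|_*\le\gamma/2\qquad\text{on }(0,\tau_j].
\end{equation}
With \eqref{frozen} and \eqref{equiv} this gives $\cost(F)\le3C_*\gamma<\eta/4$.

We now choose $\eps$ small in terms of $\tau_j$. By \eqref{law}, \eqref{freeze}, \eqref{conv} and \eqref{kin}, the function $H=E+\int_0^t\cD$ satisfies, for $s\le t\le\tau_j$,
$$H(t)-H(s)\le\tfrac12\|u(t)\|_2^2-\tfrac12\|u(s)\|_2^2+\int_s^t\Big(\int(\cV\nabla u+G):\nabla u+\tfrac\gamma2\ell(u)\Big)\le\frac{\eta\tau_j}8 .$$
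By \eqref{gap2}, $\Gamma(t)\ge e^{-\mu_1t}\Gamma^0-\eta\tau_j/8$. This proves (b). For small $\tau_j$ it also gives $\Gamma\ge\eta/4$, so $u_z:=u$ is a subsolution.

Statement (d) follows from \eqref{frozen}. For (c), note that \eqref{kin} bounds the integrals over $[0,\tau_j]$ of $\|\nabla v\|_2^2$, $\ell(v)$ and $\mathcal I(v)$ by a constant times $\|v^0\|_2^2-\|v(\tau_j)\|_2^2+C\tau_j$. For a suitable $C$ independent of $j$, the function $\mathcal I(v)+C$ is nonincreasing and dominates $\gamma\ell(v)$. Therefore
$$\gamma\,\ell(u(\tau_j))\le\gamma\sup_{[\tau_j/2,\tau_j]}\ell(v)\le\frac2{\tau_j}\int_0^{\tau_j}(\mathcal I(v)+C).$$
Now \eqref{conv} gives (c).
\end{proof}

We next iterate Proposition~\ref{prop:step} in a way that preserves compactness. We write $\bQ_z$, $\Gamma_z$ for the objects attached to $u_z$.

\begin{lemma}\label{lem:select}
Given $j$ and $\delta>0$, one can assign to every $z\in\cZ_j$ subsolutions $u_z^k$, $k\ge1$, with data $z$, order tensors $\bQ^k_z$ and gaps $\Gamma_z^k$, so that:
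\begin{enumerate}
\item[(a)] $\int_0^{\tau_j}\Gamma_z^k\le C\vartheta^k\tau_j$ with $C$ independent of $j$, $u_z^k(\tau_j)=u_z(\tau_j)$, and
$$\|\bQ_z^k(\tau_j)-\bQ_z(\tau_j)\|_\cH+|\Gamma_z^k(\tau_j)-\Gamma_z(\tau_j)|\le\delta;$$
\item[(b)] if $z_l$ converges in $\cZ_j$ and $k_l\ge1$ are any integers, then the sequence $\bQ_{z_l}^{k_l}$ is precompact in $L^2(0,\tau_j;\cH)$, and its values at $\tau_j$ are precompact in $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:step} to $u_z$ with $\delta/2$ in place of $\delta$, obtaining a field $w$. Its conclusions hold with the same $w$ for all data near $z$. Indeed, nothing changes before the support of $w$, and afterwards the inequalities are strict and Remark~\ref{rem} applies.

Every open cover of a metric space has a locally finite closed refinement. So $\cZ_j$ is a locally finite union of closed sets, on each of which a single field $w_1$ works. We repeat the argument on each of these sets for the family $u_z+w_1$, with $\delta/4$, and so on. For each $z$ we pick a nested sequence of these closed sets containing it, and put $u_z^k=u_z+w_1+\dots+w_k$. Since $\Gamma_z$ is bounded by \eqref{gap}, this gives (a).

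In (b), local finiteness and a diagonal argument give a subsequence along which each $w_k$ is eventually independent of $l$. Then $\bQ_{z_l}^k$ converges in $C(\cH)$ for each fixed $k$. The increments after step $k$ add up to at most $C\vartheta^{k/2}$ in $L^2(\cH)$, and to at most $2^{-k}\delta$ at time $\tau_j$. This proves (b).
\end{proof}

\subsection{Chains}
Let $T>0$ be small, and fix lengths $\tau_j\le T$ as in Lemma~\ref{lem:short} that decrease to zero. Let $S_n$ be the Fourier multiplier with symbol $\chi_0(\cdot/n)$, with $\chi_0$ as in Section~\ref{sec3} and even. It does not increase the $L^2$ norm, and $\ell(S_nv)\le C\ell(v)$.

An \emph{$n$-chain} is a sequence of times $t_i$ and data $z_i=(v_i,\bQ_i,\Gamma_i)$ built as follows. We start with $t_0=0$, $v_0=S_nv_\ini$ and $\bQ_0=\bQ_\ini$. Given $z_i$, let $j$ be the least positive integer with $\ell(v_i)\le2^j$, and set
$$t_{i+1}=t_i+\tau_j,\qquad v_{i+1}=S_nu_{z_i}(\tau_j),\qquad\bQ_{i+1}=\bQ_{z_i}(\tau_j)+\mathbf j_i .$$
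The \emph{jump} $\mathbf j_i\in\cH$ is arbitrary subject to $\|\mathbf j_i\|_\cH\le\eta\tau_j/8$, and the numbers $\Gamma_i\in[\eta/2,\bar\Gamma]$ are arbitrary. We call $[t_i,t_{i+1}]$ a \emph{segment of generation} $j$. We stop at the first time $t_m\ge T$. The \emph{base flow} of the chain equals $u_{z_i}(\cdot-t_i)$ on the $i$-th segment and zero on $(t_m,2T]$.

\begin{lemma}\label{lem:chain}
If $T$ is small and $n$ is large, the following hold.
\begin{enumerate}
\item[(a)] Each state $(v_i,\bQ_i)$ is within $\kappa$ of $U_\ini$. The construction is thus well defined, and it stops after finitely many steps with $T\le t_m\le2T$.
\item[(b)] The total length of the segments of generation greater than $j$ tends to zero as $j\to\infty$, uniformly over all $n$ and all chains.
\item[(c)] The base flows $u$ of all chains form a precompact subset of $L^1(0,2T;H^1)$, on which $\sup_t\|u\|_2+\int\ell(u)$ is bounded.
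\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the chain has been built up to $t_i$. Summing Lemma~\ref{lem:short}(c),
\begin{equation}\label{sum}
\|v_i\|_2^2+c_1\int_0^{t_i}\big(\|\nabla u\|_2^2+\ell(u)\big)+c\sum_{k<i}(t_{k+1}-t_k)\,\ell(v_{k+1})\le\|v_\ini\|_2^2+2C_1T .
\end{equation}
Let $\varphi$ be a divergence-free trigonometric polynomial, and take $n$ so large that $S_n\varphi=\varphi$. Lemma~\ref{lem:short}(d) and \eqref{sum} give $|\langle v_i-v_\ini,\varphi\rangle|\le C_\varphi\sqrt T$. Expanding $\|v_i-v_\ini\|_2^2$ and using \eqref{sum} again,
$$\|v_i-v_\ini\|_2^2+c_1\int_0^{t_i}\ell(u)\le2C_1T+2C_\varphi\sqrt T+C\|\varphi-v_\ini\|_2 .$$
The right side is as small as we wish if we choose first $\varphi$ and then $T$.

Next apply \eqref{gron} with a smooth, time-independent $\tilde\bQ$ within $\kappa/8$ of $\bQ_\ini$, fixed before $\varphi$. Its remainder is at most $C(1+\ell(u))$, and the jumps add up to at most $\eta T/4$. Hence $\|\bQ_i-\bQ_\ini\|_\cH\le\kappa/2$, and the first claim of (a) follows by induction. The choice of $T$ did not involve the $\tau_j$. Since $\ell(v_i)\le Cn^3$, the generations in an $n$-chain are bounded, and the chain is finite.

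For (b), fix $k<j$ and consider the segments of generation greater than $j$. By \eqref{sum}, those at whose end $\ell(v_{i+1})>2^k$ have total length at most $C2^{-k}$. Each of the others is the last segment or is followed by one of generation at most $k$. Their total length is therefore at most $\tau_j(2T/\tau_k+1)$. Let $j\to\infty$ and then $k\to\infty$.

For (c), the part of $u$ on segments of generation at most $j$ is a sum of boundedly many translates of elements of precompact sets. The rest is uniformly small in $L^1(H^1)$ for large $j$, by (b), \eqref{sum} and the Cauchy--Schwarz inequality. The bounds follow from \eqref{sum} and Lemma~\ref{lem:short}.
\end{proof}

We now choose tolerances $\delta_j\le\eta\tau_j/8$ by induction, and fix for each $j$ the assignment of Lemma~\ref{lem:select} with $\delta=\delta_j$. We call a segment of generation $j$ \emph{converted} if its jump is $\bQ_{z_i}^k(\tau_j)-\bQ_{z_i}(\tau_j)$ for some $k\ge1$.

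Take $\delta_1=\eta\tau_1/8$, and suppose $\delta_1,\dots,\delta_j$ have been chosen. Call a segment \emph{low} if its generation is at most $j$. Consider all chains, for all large $n$, in which the low segments are converted and the norms of the other jumps add up to at most $\eps$. To such a chain we attach the function that equals $\bQ^k_{z_i}(\cdot-t_i)$ on each low segment and vanishes elsewhere. Let $\mathcal Y_j(\eps)\subset L^2(0,2T;\cH)$ be the set of these functions.

\begin{lemma}\label{lem:net}
For some $\eps_j>0$, the set $\mathcal Y_j(\eps_j)$ is covered by finitely many balls of radius $1/j$.
\end{lemma}

\begin{proof}
Otherwise we can pick $y_l\in\mathcal Y_j(1/l)$ at mutual distances at least $1/j$. Pass to a subsequence along which the number and generations of the low segments are constant, their starting times converge, and the base flows converge in $L^1(H^1)$.

We go through the low segments in order. Suppose that $\bQ$ converges in $\cH$ at the end of one of them; at time zero this is trivially so. From there to the start of the next low segment, $\bQ$ solves \eqref{sys} with the base flow, apart from jumps of total size at most $1/l$. Translate this interval to start at zero and switch the flow off after its end. The resulting flows still converge in $L^1(H^1)$. By Lemma~\ref{lem:stab}, $\bQ_i$ converges at the start of the next low segment.

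At that time $\ell(v_i)\le2^j$ and $\Gamma_i$ is bounded, so $z_i$ converges along a further subsequence. By Lemma~\ref{lem:select}(b) we may assume that $\bQ_{z_i}^k$ converges in $L^2(\cH)$ and at the end of the segment. After finitely many steps we have a convergent subsequence of $y_l$, which is a contradiction.
\end{proof}

We take $\delta_{j+1}\le\eta\tau_{j+1}/8$ so small that $2T\delta_{j+1}/\tau_{j+1}\le2^{-j-1}\min(\eps_1,\dots,\eps_j)$. This completes the induction. A chain has at most $2T/\tau_j$ segments of generation $j$. So if all its segments are converted, then for every $j$ the jumps of generation greater than $j$ add up to at most $\eps_j$.

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
\step{Step 1: Approximate solutions.}
For each large $n$ we build the $n$-chain in which every segment is converted with $k=n$, and in which
$$\Gamma_0=\eta+\tfrac12\|v_\ini\|_2^2-\tfrac12\|v_0\|_2^2,\qquad\Gamma_{i+1}=\Gamma^n_{z_i}(\tau_j)+\tfrac12\|u_{z_i}(\tau_j)\|_2^2-\tfrac12\|v_{i+1}\|_2^2 .$$
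Let $U^n=(v^n,\bQ^n)$, $F^n$ and $\Gamma^n$ be obtained by joining the subsolutions $u^n_{z_i}$, with the values $z_i$ at the times $t_i$. By \eqref{gap},
\begin{equation}\label{balance}
E^n(t)+\Gamma^n(t)+\int_0^t(\cD^n+\mu_1\Gamma^n)=E_\ini+\eta .
\end{equation}
In particular $\Gamma_i\le\bar\Gamma$. By Lemmas~\ref{lem:short}(b) and \ref{lem:select}(a), $\Gamma_{i+1}\ge e^{-\mu_1\tau_j}\Gamma_i-\eta\tau_j/4$. Hence, for $T$ small,
\begin{equation}\label{reserve}
\Gamma_i\ge\eta\,(e^{-\mu_1t_i}-t_i/4)\ge\eta(t_i)\ge3\eta/4 .
\end{equation}
So the $\Gamma_i$ remain in the allowed range, and the chain is well defined. Let $T_n$ be its final time. Along a subsequence, $T_n\to T_*\in[T,2T]$. We extend $U^n$ beyond $T_n$ by its final value.

The order tensor $\bQ^n$ is continuous and solves \eqref{sys} with the flow $v^n$ on all of $[0,T_n]$. The velocity jumps at the times $t_i$, but the jumps are invisible to any fixed trigonometric polynomial once $n$ is large. Moreover,
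$$\int_0^{T_n}\|F^n\|_*\le\int_0^{T_n}\Gamma^n\le C\vartheta^n\to0 .$$

\step{Step 2: Compactness.}
By \eqref{balance}, $U^n$ is bounded in $L^\infty(\cX)$ and $v^n$ is bounded in $L^2(H^1)$. By the equations, each Fourier coefficient of $U^n$ is equicontinuous in time for large $n$. So along a subsequence $U^n\to U$ weakly in $\cX$, uniformly in time, with $U(0)=U_\ini$. Also $Q^n\to Q$ in $C(L^4)$, and $v^n\to v$ strongly in $L^2(L^2)$ and weakly in $L^2(H^1)$.

For each $j$, the part of $\bQ^n$ on segments of generation at most $j$ belongs to $\mathcal Y_j(\eps_j)$. The remaining part is uniformly small in $L^2(\cH)$ when $j$ is large, by Lemma~\ref{lem:chain}(b). By Lemma~\ref{lem:net} the sequence is totally bounded, so
$$\bQ^n\to\bQ\qquad\text{strongly in }L^2(0,T_*;\cH).$$
This allows us to pass to the limit in $\nabla Q^n\odot\nabla Q^n$. The other terms converge by the preceding statements, since $\cV_{Q^n}\to\cV_Q$ in $C(L^2)$. Thus $U$ solves the system on $[0,T_*]$.

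\step{Step 3: The energy inequalities.}
The dissipation is a nonnegative quadratic form in $A$, $Q:A$ and $\cN$, so its time integral is lower semicontinuous. So is $E$ at each time. Along a subsequence, $E^n(s)\to E(s)$ and $\Gamma^n(s)\to0$ for almost every $s$. By \eqref{balance},
$$E^n(t)+\Gamma^n(t)+\int_s^t\cD^n\le E^n(s)+\Gamma^n(s)\qquad(s\le t\le T_n),$$
and for $s=0$ the right side is $E_\ini+\eta$. In the limit we obtain \eqref{en1} and \eqref{en2}. Taking $t=T_n$ and using \eqref{reserve} gives the reserve. Finally, $U(T_*)$ is a weak limit of states within $\kappa$ of $U_\ini$. So \eqref{kappa} and \eqref{reserve} give $E(T_*)+\eta(T_*)\ge E_\ini+\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
A solution on $[0,T]$ that has a reserve can be extended. Indeed, apply Proposition~\ref{prop:local} to the datum $U(T)$, with $\eta(T)$ in place of $\eta$, and join the two solutions. The reserve at $T$ pays for the initial increase of the second one, so the joined solution again has a reserve.

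Now order by extension all solutions with a reserve that extend the one in Proposition~\ref{prop:local}. Consider a totally ordered family whose final times have a finite supremum $\bar T$. Its union is bounded in $\cX$, and by the equations it has a weak limit at $\bar T$. By lower semicontinuity it has a reserve on $[0,\bar T]$. If every totally ordered family were of this kind, Zorn's lemma would give a maximal element, which is impossible. Hence some such family has unbounded final times. Its union is a global weak solution satisfying \eqref{en1} and \eqref{en2}.

For almost every $s\in(0,T_*)$ this solution satisfies
$$E_\ini+\eta/2\le E(T_*)+\eta(T_*)\le E(s)\le E_\ini+\eta .$$
The solutions obtained with $4^{-k}\eta$ in place of $\eta$, $k\ge0$, are therefore all different.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Given $U_\ini\in\cX$ and $\eta>0$, let $U$ be the solution of Proposition~\ref{prop:local}. By Theorem~\ref{thm1}, applied to $U(T_*)$ with $\eta(T_*)$ in place of $\eta$, it has infinitely many global continuations that satisfy \eqref{en1}. Let $s\in(0,T_*)$ be any of the times from which \eqref{en1} holds for $U$ with the reserve. Restricted to $[s,\infty)$, these continuations are distinct Leray--Hopf solutions with the same datum $U(s)$.

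As $s\to0$, $U(s)$ converges weakly to $U_\ini$, $Q(s)$ converges in $L^4$, and $E(s)\le E_\ini+\eta$. Hence $\limsup_{s\to0}\|U(s)-U_\ini\|_\cX^2\le2\eta$. Since $U_\ini$ and $\eta$ are arbitrary, these data are dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The residual of the flow $u$ has mean zero, so its cost is bounded on $[0,T]$. By \eqref{gap2}, $u$ is a subsolution if $\Gamma^0$ is large. Iterate Proposition~\ref{prop:step}, with $2^{-k}\delta$ at step $k$. The velocities converge in $C(H^1)$, the order tensors converge in $L^2(\cH)$, and the gaps tend to zero in $L^1$. By \eqref{gap}, $E(t)+\int_0^t\cD\le E(0)+\Gamma^0$ at each step. We pass to the limit as in the proof of Proposition~\ref{prop:local}.
\end{proof}

\section{Some open problems}\label{sec5}

\begin{itemize}
\item {\bf The initial increase of energy.} Does every datum in $\cX$ generate a Leray--Hopf solution? Our bound on $\int\ell(v)\,dt$ degenerates as $\eta\to0$, and with it the compactness of the order tensor.

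\item {\bf The case $\mu_2=0$.} The assumption $\mu_2\ne0$ is used only to ensure that $B_*\neq0$ in Lemma~\ref{lem:wave}. If $\mu_2=0$, the state $Q\equiv0$ is preserved by every smooth flow, so waves would have to be started in another way.

\item {\bf Singularities.} The amplification in Section~\ref{sec3} is driven by the error in the momentum equation. Can the waves drive it themselves, and make a smooth solution break down in finite time?

\item {\bf The limit $J\to0$.} Do the solutions of Theorem~\ref{thm1} converge to weak solutions of the model without inertia?
\end{itemize}

\appendix
\section{A commutator estimate}

The following is a variant of the commutator lemma of DiPerna and Lions \cite{DL}. The use of a radial kernel, so that only the symmetric gradient enters, goes back to \cite{CP}.

\begin{lemma}\label{lem:comm}
Let $v\in H^1(\T^d)$ be divergence-free with $\ell(v)<\infty$. The operators
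$$g\mapsto v\cdot\nabla\cJ_\eps g-\cJ_\eps(v\cdot\nabla g),\qquad g\mapsto\nabla v\,\cJ_\eps g-\cJ_\eps(g\,\nabla v)$$
have norm at most $C\ell(v)$ on $L^2$, and they tend to zero strongly as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $k_\eps$ be the kernel of $\cJ_\eps$. The first operator has kernel $\nabla k_\eps(x-y)\cdot(v(x)-v(y))$. Since $k_\eps$ is radial and $|(v(x)-v(y))\cdot(x-y)|\le\ell(v)|x-y|^2$, this is at most $\ell(v)|x-y||\nabla k_\eps(x-y)|$. Young's inequality gives the bound.

The second operator has kernel $k_\eps(x-y)(\nabla v(x)-\nabla v(y))$. On a ball $B$ of radius $2\eps$, Korn's inequality gives $\int_B|\nabla v-(\nabla v)_B|^2\le C\eps^d\ell(v)^2$, where $(\nabla v)_B$ is the mean. So the kernel has Hilbert--Schmidt norm at most $C\ell(v)$ on $B\times B$. Summing over a cover with bounded overlap gives the bound.

Both operators tend to zero on smooth functions, and hence on all of $L^2$.
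\end{proof}

\end{document}
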